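# Sample size thresholds for maximum likelihood estimation in log-linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many observations are needed for the maximum likelihood estimator (MLE) of a hierarchical log-linear model to exist. For every model with interactions of bounded order, on any number of variables with any numbers of levels, the answer is, up to logarithmic factors, the *density* of the model: the largest number of parameters per variable in a submodel obtained by deleting variables. That many observations suffice under every nondegenerate distribution. With fewer, under the uniform distribution, almost every cell is a likelihood zero, even if all the margins are positive. When the number of variables is fixed and the numbers of levels grow, we identify the facial set exactly. In particular, with probability tending to one, the MLE exists from the very observation that fills the last zero margin.

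*AMS subject classifications.* Primary 62H17; secondary 60C05, 52B05.

*Key words.* Facial sets, hierarchical models, likelihood zeros, marginal cone, sparse contingency tables.

## 1. Introduction

Hierarchical log-linear models are routinely fitted to contingency tables that have far more cells than observations. In such tables the maximum likelihood estimator, or MLE, may not exist, and then the usual standard errors and degrees of freedom lose their meaning. In this article we ask how large the sample must be before the MLE can be expected to exist. The answer matters for several reasons.

- Rules of thumb based on the average count per cell are of no use when the number of cells is exponential in the number of variables.
- Any asymptotic theory for the MLE in growing tables must operate above this sample size.
- Existence is usually checked, if at all, by looking for zeros in the margins. One would like to know when this check can be trusted.

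For a given table the problem is well understood. Haberman (1974) characterized existence, and Eriksson et al. (2006) restated his condition in terms of the marginal cone. Fienberg and Rinaldo (2012) showed that the face of this cone containing the data determines which cell means and parameters are estimable, and Wang, Rauh and Massam (2019) developed approximations to that face. Fienberg and Rinaldo suggested that nonexistence is very likely in large sparse tables. They also observed that, in their examples, zero margins account for only a small share of the facets.

Much less is known about random tables. Bogdan, Bosy and Skalski (2022) found thresholds for saturated models and for models of independent binary variables. They and Skalski and Stroiński (2025) also studied which samples guarantee existence in binary interaction models. Rinaldo, Petrović and Fienberg (2013) and Vojnović and Wang (2026) treated β-models, and Candès and Sur (2020) treated logistic regression with Gaussian covariates. The smallest sample for which existence is merely possible was studied by Johnson and Sullivant (2023); see also Kahle (2010).

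To our knowledge, two basic questions have remained open. It has not been known which feature of a general hierarchical model governs the required sample size. Nor has it been known whether the many facets with positive margins are ever met by random data. Our contributions address both.

- For all hierarchical models of bounded order, we show that the required sample size is the density $\rho$ of Definition 1, up to logarithmic factors (Theorems 2 and 3). The harder part is the lower bound. When $\rho$ is much larger than the largest margin, there is a wide range of sample sizes in which all the margins are positive and almost all the cells are likelihood zeros.
- For a fixed number of variables with many levels, we show that the opposite happens (Theorem 5). Once the sample size reaches roughly the number of parameters, zero margins are the only source of likelihood zeros. This gives the exact moment at which the MLE begins to exist and the exact number of estimable parameters before that moment.

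### Notation

For a set $S$ of variables, $x_S$ denotes the coordinates of the cell $x$ in $S$. We write $\|\cdot\|$ for the Euclidean and operator norms and $\log$ for the natural logarithm. The letters $c$ and $C$ denote positive constants whose values may change from line to line.

## 2. Hierarchical models, sampling and facial sets

Let $V$ be a set of $K$ variables, and let variable $v$ take values in $\mathbb Z_{r_v}$, with $r_v\ge2$. For $S\subseteq V$ put

$$\mathcal I_S=\prod_{v\in S}\mathbb Z_{r_v},\qquad I_S=\prod_{v\in S}r_v,\qquad d_S=\prod_{v\in S}(r_v-1).$$

The set of cells is $\mathcal I=\mathcal I_V$, and $I=I_V$. A hierarchical model is specified by a simplicial complex $\Delta$ on $V$ containing all singletons. Its log-linear subspace $\mathcal M\subseteq\mathbb R^{\mathcal I}$ is spanned by the functions of $x_S$, for $S\in\Delta$, and has dimension $d=\sum_{S\in\Delta}d_S$. We call $k=\max_{S\in\Delta}|S|$ the *order* of the model, and we let $J=\max_{S\in\Delta}I_S$ be the size of its largest margin.

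**Definition 1.** The *density* of the model is

$$\rho=\max_{\varnothing\ne U\subseteq V}\ \frac1{|U|}\sum_{S\in\Delta,\ \varnothing\neq S\subseteq U}d_S .$$

Since $I_S=\sum_{T\subseteq S}d_T$, we have $J\le k\rho+1$. None of $J$, $K$ and $\rho$ exceeds $d$.

We observe independent cells $X_1,X_2,\dots$ from a distribution $P$, which need not belong to the model. This is multinomial sampling, and it covers Poisson sampling by conditioning on the total. The *facial set* $\mathcal F_N$ is the set of common zeros of all nonnegative $f\in\mathcal M$ that vanish at $X_1,\dots,X_N$. By Theorems 3 and 9 and Lemma 5 of Fienberg and Rinaldo (2012), $\mathcal F_N$ is the support of the extended MLE, and the MLE exists if and only if $\mathcal F_N=\mathcal I$. The cells outside $\mathcal F_N$ are the *likelihood zeros*. Since $\mathcal F_N$ increases with $N$, the quantity of interest is

$$\tau=\min\{N:\mathcal F_N=\mathcal I\}.$$

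Some condition is needed to keep the distribution away from structural zeros. We use the following one, with $0<\delta\le1$.

**(A)** *Nondegeneracy:* $P(x_v\mid x_{V\setminus v})\ge\delta/r_v$ for all $v\in V$ and $x\in\mathcal I$.

The uniform distribution satisfies (A) with $\delta=1$. When the numbers of levels are bounded, (A) holds for every Markov random field in which the total strength of the interactions involving any one variable is bounded. No weak dependence is required.

## 3. Thresholds for the existence of the MLE

All proofs not given in the text are in Appendix B.

### 3.1. A sufficient sample size

**Theorem 2.** *Assume* (A) *and let $0<\eta<1$. Then $\mathbb P(\tau>N)\le\eta$ whenever*

$$N\ge\delta^{-k}\Big\{2^{k+2}k\rho\,(1+\log J)+8J\log(2d/\eta)\Big\}.$$

This sample size can be far smaller than the number of parameters. The proof removes the variables one at a time, as Gross and Sullivant (2018) did for Gaussian graphical models. At each step it converts a question about cones into one about linear spans, by an identity modeled on the comparison of directed and undirected percolation in McDiarmid (1980).

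### 3.2. A necessary sample size

Our main result shows that the density is also a lower bound, whatever the structure of $\Delta$.

**Theorem 3.** *For every $k$ there is a $d_0$ with the following property. Consider any hierarchical model of order $k$ with $d\ge d_0$, and let $P$ be uniform. If*

$$N\le\rho\,(\log d)^{-1000k^2},$$

*then $|\mathcal F_N|\le I/\log d$ with probability at least $1-1/d$. In particular, the MLE does not exist.*

**Corollary 4.** *Along any sequence of hierarchical models of bounded order with $d\to\infty$ and $P$ uniform, with probability tending to one,*

$$\rho\,(\log d)^{-C}\le\tau\le C\rho\log d .$$

*If the numbers of levels are also bounded, then in addition $\frac12\log_2K\le\tau\le C(\rho+\log K)$. The upper bounds hold under any $P$ satisfying* (A) *with $\delta$ fixed.*

*Proof.* Only the bound $\tau\ge\frac12\log_2K$ remains to be shown. Each variable misses the level $0$ with probability at least $2^{-N}$, independently of the others. ∎

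Thus $\rho$ is the sample size that guarantees existence over the class (A), up to logarithmic factors. We have not optimized the exponent in Theorem 3, and we do not know whether the logarithmic loss can be removed. Uniformity cannot be replaced by (A) in the lower bound; see Example 4. The theorem also has no Gaussian counterpart, since the Gaussian threshold for the complete bipartite graph $K_{m,m}$ is of order $\sqrt m$, far below its density [Blekherman and Sinn (2019)].

To prove Theorem 3 we construct a function in $\mathcal M$ that attains its maximum at every observation. We start from the Hebbian rule for associative memories [Hopfield (1982), Newman (1988); for general graphs, Löwe and Vermet (2015)]. That rule places the observations at or near local maxima, whereas we need exact global maxima, on a complex with no connectivity or regularity assumptions. Two difficulties must be overcome.

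The first is that a cell may imitate different observations on different groups of variables. We exclude this by passing to an extremal subfamily of interactions, in the spirit of Komlós and Szemerédi (1996), and by adapting the counting argument of Karger (1993) and Khanna, Putterman and Sudan (2024). The second is that the maxima must have exactly equal heights. We arrange this by sequential corrections, an idea related to the golfing scheme of Gross (2011).

### 3.3. Tables with many levels

When $K$ is fixed, the facial set can be found exactly. We allow some variables to have few levels. Let $V'\subseteq V$ be a nonempty set of "large" variables, and put $V''=V\setminus V'$ and $r=\min_{v\in V'}r_v$. Let $\Delta'=\{S\in\Delta:S\subseteq V'\}$, and let $\mathcal S$ be the set of its maximal faces.

For $S\in\mathcal S$ and $i\in\mathcal I_S$, the *local table* at $(S,i)$ cross-classifies by $V''$ the observations with $x_S=i$. Its model $\mathcal M_S$ has generating class $\{T\subseteq V'':S\cup T\in\Delta\}$. Let $\mathcal F_N^{\rm loc}$ be the set of cells $x$ such that, for every $S\in\mathcal S$, $x_{V''}$ belongs to the facial set of the local table at $(S,x_S)$. An empty table has an empty facial set.

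We always have $\mathcal F_N\subseteq\mathcal F_N^{\rm loc}$, because $1\{x_S=i\}\,h(x_{V''})\in\mathcal M$ for $h\in\mathcal M_S$. If $V'=V$, then $\mathcal F_N^{\rm loc}$ is simply the set of cells that lie in no zero margin.

**Theorem 5.** *Assume* (A). *There is a constant $C$, depending only on $K$, $\delta$ and $I_{V''}$, such that with probability at least $1-1/J$,*

$$\mathcal F_N=\mathcal F_N^{\rm loc}\qquad\text{for all } N\ge CJ\Big(1+\frac{\log J}{r}\Big).$$

Let $\tau^{\rm loc}$ be the first $N$ at which the MLE exists in every local table.

**Corollary 6.** *Fix $\Delta$, $\delta$, $V'$ and the levels of the variables in $V''$. If* (A) *holds and $r\to\infty$, then $\mathbb P(\tau=\tau^{\rm loc})\to1$. In particular, if $V'=V$, the MLE begins to exist with the observation that fills the last zero margin. If moreover $P$ is uniform, then $\tau/(J\log J)\to1$ in probability.*

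Every sequence of tables with $K$ fixed and $I\to\infty$ has a subsequence of this kind, and the numbers of levels may grow at arbitrarily different rates. The closest earlier results concern the homology of random simplicial complexes [Linial and Meshulam (2006)]. We borrow the idea of first showing that the linear span of the sample contains most cells from Hoffman, Kahle and Paquette (2017) and Łuczak and Peled (2018). Nonnegativity is what lets us identify the facial set well before the margins are full.

## 4. Inference from sparse tables

The two regimes have opposite consequences for practice. In dense models, inspecting the margins gives false reassurance.

**Corollary 7.** *In the setting of Theorem 3, suppose that*

$$2J\log(2^kd)\le N\le\rho\,(\log d)^{-1000k^2}.$$

*Then, with probability at least $1-2/d$, all the margins are positive and all but a fraction $1/\log d$ of the cells are likelihood zeros.*

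*Proof.* The margins have at most $2^kd$ entries in all, and each is zero with probability at most $e^{-N/J}$. ∎

With few variables and many levels, on the other hand, the margins contain all the information needed to adjust the degrees of freedom.

**Corollary 8.** *Let $V'=V$, and let $z_N$ be the number of zero entries in the margins corresponding to maximal faces of $\Delta$. On the event constructed in the proof of Theorem 5, and for the same values of $N$, the restriction of $\mathcal M$ to $\mathcal F_N$ has dimension $d-z_N$.*

The adjusted number of degrees of freedom of Fienberg and Rinaldo (2012) is then $|\mathcal F_N|-d+z_N$. This is the classical rule of removing one parameter for each zero margin [Bishop, Fienberg and Holland (1975)]. We make no claim about the accuracy of $\chi^2$ approximations at these sample sizes.

## 5. Examples

In the first three examples $P$ is uniform, and all statements hold with probability tending to one.

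**Example 1.** *The $2^K$ table and the model of all interactions of order at most $k$, for fixed $k\ge2$.* Here $d\asymp K^k$ and $\rho\asymp K^{k-1}$, so

$$K^{k-1}(\log K)^{-C}\le\tau\le CK^{k-1}.$$

The margins are all positive after $O(\log K)$ observations. The elementary lower bound, obtained by squaring a polynomial that vanishes on the sample, is only of order $K^{\lfloor k/2\rfloor}$.

**Example 2.** *Binary variables with pairwise interactions on a graph.* The density is within constant factors of one plus the degeneracy of the graph. Hence $\tau\asymp\log K$ for all planar graphs and all graphs of bounded degree, however large their treewidth.

**Example 3.** *The $r^3$ table and the model $[12][13][23]$.* Besides the $3r^2$ facets given by zero margins, the marginal cone has at least $(2^r-2)^3/2$ others [Eriksson et al. (2006)]. None of these others is needed to describe the facial set once $N\ge Cr^2$, and $\tau=(2+o(1))r^2\log r$.

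By contrast, for the $2\times2\times2\times r$ table and the model $[124][134][234]$, the local tables are copies of Haberman's $2^3$ example. Each has 16 facets, given by pairs of empty cells, and four of these pairs are not margins. This is why Theorem 5 is stated in terms of local tables.

**Example 4.** *The lower bound needs more than* (A). Take $\pm1$-valued variables on $K_{m,m}$, so that $\rho\asymp m$. Draw independent uniform signs $\sigma,\sigma'$. Let each variable on the first side equal $\sigma$, and each on the second side equal $\sigma'$, except that it is flipped independently with probability $\eta$. Then (A) holds with $\delta=2\eta$.

Suppose $N\ge C_\eta\log m$. With probability tending to one, each variable is within $3\sqrt\eta$ of its sign in empirical $L^2$ norm, and $\sigma$, $\sigma'$ and $\sigma\sigma'$ have empirical means of size at most $\sqrt\eta$. For a nonzero $f=x^\top Ay+h^\top x+h'^\top y$, the maximum of $f$ is at least the maximum of each of its three terms. By Grothendieck's inequality, the empirical mean of $f$ is then at most $C\sqrt\eta\max f$. For small $\eta$ the observations therefore cannot all maximize $f$, and $\tau=O(\log m)$.

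## Appendix A: Three standard inequalities

**(T1)** [Tropp (2012)] Let $Y_a$ be independent positive semidefinite random matrices of order at most $n$, with $\|Y_a\|\le b$ and $\|\sum\mathbb EY_a\|\le\mu$. Then $\mathbb P(\|\sum Y_a\|\ge t)\le n2^{-t/b}$ for $t\ge2e\mu$.

**(T2)** (Hoeffding) If $\omega_a$ are independent centered complex variables with $|\omega_a|\le1$, and $t_a$ are real, then

$$\mathbb P\Big(\Big|\sum t_a\omega_a\Big|>u\Big)\le4\exp\Big\{-u^2\Big/\Big(4\sum t_a^2\Big)\Big\}.$$

We also use the usual consequences of sub-Gaussian tails for moments, maxima and moment generating functions; see Vershynin (2012).

**(T3)** [Bonami (1970)] Consider a multilinear polynomial of degree at most $k$ in independent centered variables with values in $[-1,1]$. For $p\ge2$, its $L^p$ norm is at most $p^{k/2}$ times the Euclidean norm of its coefficients. The case of random signs implies this form by Jensen's inequality.

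## Appendix B: Proofs

### B.1. Proof of Theorem 2

Write $\mathcal M$ as the direct sum of its interaction spaces. The space attached to $S\in\Delta$ has dimension $d_S$ and consists of the functions of $x_S$ that sum to zero in each coordinate of $S$.

Every nonempty $U\subseteq V$ contains a variable $v$ with

$$n:=\sum_{S\in\Delta,\ v\in S\subseteq U}d_S\le k\rho .$$

Starting from $U=V$, remove such variables one at a time. It suffices to show at each step that a nonnegative $f\in\mathcal M$ that vanishes on the sample and depends only on $x_U$ does not depend on $x_v$.

Fix a step, and let $\mathcal W$ be the sum of the $n$ dimensions of interactions with $v\in S\subseteq U$. By (A) we may generate each observation so that, with probability $\delta$ and independently of its other coordinates, coordinate $v$ is drawn uniformly. In that case let $X_a'$ be $X_a$ with coordinate $v$ redrawn uniformly; otherwise let $X'_a=X_a$. The functionals

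$$\xi_a(g)=g(X_a')-g(X_a),\qquad g\in\mathcal W,$$

are i.i.d. and symmetric. If $g$ is the component of $f$ in $\mathcal W$, then $\xi_a(g)=f(X_a')\ge0$ for all $a$. So $g=0$ provided that the $\xi_a$ generate the dual space $\mathcal W^*$ as a cone.

For a convex cone $\mathcal C$ and a vector $\xi$, the cones $\mathcal C\pm\mathbb R_+\xi$ have intersection $\mathcal C$ and union $\mathcal C+\mathbb R\xi$. Therefore

$$1_{\mathcal C+\mathbb R_+\xi}+1_{\mathcal C-\mathbb R_+\xi}=1_{\mathcal C}+1_{\mathcal C+\mathbb R\xi}.$$

Apply this to each $\xi_a$ in turn. For every $z\in\mathcal W^*$ we obtain

$$\mathbb P\big(z\in\operatorname{cone}(\xi_1,\dots,\xi_N)\big)=\mathbb P\big(z\in\operatorname{span}\{\xi_a:a\in A\}\big),\tag{1}$$

where $A$ contains each index independently with probability $1/2$.

We claim that for every subspace $\mathcal W_0\subseteq\mathcal W$ of dimension $m\ge1$,

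$$\mathbb P(\xi_1\text{ is nonzero on }\mathcal W_0)\ge\delta^k\max\{m/(2^kn),\,1/J\}.\tag{2}$$

List the faces with $v\in S\subseteq U$ in order of nonincreasing size. Consider the elements of $\mathcal W_0$ whose components before $S$ vanish, and let $m_S$ be the dimension of the space of their $S$-components. Then $\sum m_S=m$.

Fix $x_{V\setminus S}$. The restriction of such an element to the remaining coordinates still determines its $S$-component. For each value of $x_{S\setminus v}$, restrict $\mathcal W_0$ to the line on which only $x_v$ varies, and take its dimension modulo constants. These dimensions therefore sum to at least $m_S$.

On a line where the dimension is $m'$, the levels fall into at least $m'+1$ classes distinguished by $\mathcal W_0$. Two uniform levels are then distinguished with probability at least $m'/r_v$. By (A), the left side of (2) is at least $\delta^km_S/I_S$. Since $\sum I_S\le2^kn$, the claim follows.

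The time until $\{\xi_a:a\in A\}$ spans $\mathcal W^*$ is thus dominated by a sum of independent geometric variables with parameters $p_1,\dots,p_n$, where $p_m$ is half the right side of (2). We have

$$\sum_m 1/p_m\le2^{k+1}\delta^{-k}n(1+\log J).$$

For $\theta=\delta^k/(8J)$, the $m$th variable has moment generating function at most $(1-\theta/p_m)^{-1}\le e^{2\theta/p_m}$. So the span is incomplete with probability at most $\eta/(2d)$.

Finally, apply (1) to $n+1$ vectors that generate $\mathcal W^*$ as a cone. There are at most $2d$ such vectors over all the steps. ∎

### B.2. Proof of Theorem 3

Put

$$\lambda=\log d,\qquad L=\lambda^{100},\qquad \ell=\lceil\lambda^5\rceil,\qquad\gamma=\frac1{4\lambda},\qquad\beta=\lambda^{-40}.$$

Constants depend only on $k$, and $d$ is large in terms of $k$. A probability is *negligible* if it decays faster than every power of $d$, uniformly over the models considered.

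If $N\le J/\lambda$, at most a fraction $1/\lambda$ of the entries of the largest margin are positive, and there is nothing more to prove. We therefore assume that

$$J<\lambda N,\qquad L^{10k^2}N\le\rho\le d .$$

#### Step 1: A regular family of interactions

A *transversal* of disjoint sets $U_1,\dots,U_j$ is a set with one element from each.

**Lemma 9.** *There are an integer $D$, a nonempty set $O$ of "outputs," and a set $U=U_1\cup\dots\cup U_j$ of "inputs" disjoint from $O$. Here $1\le j<k$, the parts $U_i$ are disjoint, and the variables in each part are either all binary or all nonbinary. For each $v\in O$ there are a set $Q_v$ disjoint from $O\cup U$ and a family $H_v^0$ of exactly $D$ transversals of $U_1,\dots,U_j$. They have the following properties.*

(a) *For $T\in H_v^0$, the set $S=\{v\}\cup Q_v\cup T$ is in $\Delta$, and $D\ge L^{k+2}\max(1,N/d_S)$.*

(b) *$\sum_{u\in U}\log_2r_u\le|O|/L$.*

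(c) *For each $i$, $H_v^0$ can be partitioned into at most $2D/\ell$ "blocks" of size at most $\ell$. The members of a block have distinct elements in $U_i$, called its "leaves." If $U_i$ is binary, they coincide outside $U_i$.*

*Proof.* Let $V^*$ attain the maximum in Definition 1. Classify the nonempty faces $S\subseteq V^*$ by their numbers of binary and nonbinary variables and by the dyadic range $q\le d_S<2q$. One of the at most $C\lambda$ classes has at least $c\rho|V^*|/(\lambda q)$ members.

A random assignment of variables to parts, keeping binary and nonbinary variables separate, turns a fraction at least $k^{-k}$ of these faces into transversals. By repeatedly deleting variables of low degree, we reach a nonempty family of transversals with minimum degree at least

$$D_0=c\rho/(\lambda q)\ge cL^{10k^2}\lambda^{-2}\max(1,N/q).$$

Let the largest part have $M_1$ variables. These are the candidate outputs. For each candidate $v$, start with $Q_v=\varnothing$ and with the family of sets $S\setminus\{v\}$, where $S\ni v$. Apply the following operations for as long as possible.

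- If a variable lies in at least a fraction $L^{-3k}$ of the sets, keep only those sets, delete the variable from them and add it to $Q_v$.
- If deleting a binary part from all the sets leaves at least a fraction $L^{-3k}$ as many distinct sets, do so.

Each operation removes one part. It preserves the properties that $S=\{v\}\cup Q_v\cup T\in\Delta$ and $d_S\ge q$. At least $D_0L^{-3k^2}>1$ sets remain, so at least one part remains.

Keep $cM_1/\lambda$ candidates that have the same remaining parts, say $j$ of them, and whose family sizes lie in a common range $[D_1,2D_1)$. Their sets $Q_v$ lie in the removed parts.

Now retain each variable of the remaining parts independently with probability $L^{-2}$. Since the first operation no longer applies, the number of sets surviving at $v$ has variance at most $kL^{2j-3k}=o(1)$ times its squared mean. By the inequalities of Chebyshev and Markov, there is an outcome in which at most $4kM_1/L^2$ variables are retained and at least half of the kept candidates have at least $D=\lfloor L^{-2j}D_1/2\rfloor$ surviving sets. Take these candidates as $O$, take the retained variables as $U$, and trim each family to exactly $D$ sets. Then (a) and (b) hold.

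We have $2D_1L^{-3k}\le D/\ell$. For a nonbinary part, no variable lies in more than $D/\ell$ sets of $H_v^0$. Sort the sets by their element in that part and deal them cyclically into $\lceil D/\ell\rceil$ blocks. For a binary part, the sets form at most $D/\ell$ classes that coincide outside that part, because the second operation no longer applies. Cut each class into as few blocks as possible. This proves (c). ∎

#### Step 2: An extremal subfamily

Call the pairs $(v,T)$ with $T\in H_v^0$ *edges*. There are $D|O|\le d$ of them. On the group $G=\mathcal I_U$ define

$$\kappa_u(z)=\begin{cases}1,&z_u=0,\\-1/(r_u-1),&z_u\ne0,\end{cases}\qquad\qquad\kappa_T=\prod_{u\in T}\kappa_u .$$

For a set $A$ of edges, let $G_A$ be the set of $z$ such that, for each $v$, the numbers $\kappa_T(z)$ with $(v,T)\in A$ are all $1$ or all $-1$. This is a subgroup. Indeed, $|\kappa_T(z)|=1$ exactly when $z$ vanishes on the nonbinary variables of $T$, and $\kappa_T$ is a character on the subgroup of such $z$. Put

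$$\operatorname{rk}(A)=\log_2[G:G_A],\qquad\operatorname{rk}^+(A)=\operatorname{rk}(A)+L^{-1}\,\#\{\text{outputs appearing in }A\}.$$

Choose a nonempty set $H$ of edges maximizing $|A|^{1-1/\lambda}/\operatorname{rk}^+(A)$, and set $g=|H|/\operatorname{rk}^+(H)$. Comparison with the set of all edges, using (b) and $d^{1/\lambda}=e$, gives $g\ge DL/6$. For nonempty $A\subseteq H$, maximality gives $\operatorname{rk}^+(A)\ge(|A|/g)(|H|/|A|)^{1/\lambda}$. Hence, for all $A\subseteq H$,

$$|H\setminus A|\ge g\{\operatorname{rk}^+(H)-\operatorname{rk}^+(A)\},\tag{3}$$

$$\operatorname{rk}^+(A)\ge(1+\gamma)|A|/g\qquad\text{if }|A|\le\tfrac34|H|.\tag{4}$$

Discard the outputs that do not appear in $H$, and intersect the blocks with $H$. Let $H_v$ and $H_B$ denote the edges of $H$ at an output $v$ and at a set $B$ of outputs. We identify $(v,T)\in H_v$ with $T$. By (3), $|H_v|\ge g/L\ge D/6$. Consequently

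$$s(B)=|H_B|/g-|B|/L$$

is nonnegative and additive in $B$, and $s(O)=\operatorname{rk}(H)$. Some block contains at least $\ell/12$ edges, so $\operatorname{rk}(H)\ge\ell/12-1$. It follows that $|H|\ge g$ and $|O|\ge L/6$.

Let $\operatorname{br}_v(z)$ be the least number of edges that must be removed from $H_v$ to leave a set $A$ with $z\in G_A$. We call the removed edges *broken*. Put

$$R_v(z)=\frac1{|H_v|}\sum_{T\in H_v}\kappa_T(z),\qquad\epsilon_v(z)=1-|R_v(z)|.$$

Both $\operatorname{br}_v$ and $\epsilon_v$ are constant on the cosets of $G_H$. Since $\kappa_T$ is either $\pm1$ or at most $1/2$ in absolute value,

$$\operatorname{br}_v/(2D)\le\epsilon_v\le12\operatorname{br}_v/D.\tag{5}$$

If $z\notin G_H$, the unbroken edges have rank at most $\operatorname{rk}(H)-1$. So (3) and (5) give

$$\sum_v\epsilon_v(z)\ge g/(2D)\ge L/12\qquad\text{for }z\notin G_H.\tag{6}$$

**Lemma 10.** *For $B\subseteq O$ and $t\ge1$, at most $2^{s(B)}d^{5t}$ cosets of $G_H$ satisfy $\sum_{v\notin B}\operatorname{br}_v(z)\le gt$.*

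*Proof.* Consider ordered pairs $\pi$ of edges, possibly equal, at a common output $v\notin B$, and give each the weight $1/|H_v|$. If $z$ is as in the statement, the pairs with $z\notin G_\pi$ have total weight at most $2gt$.

Let $\Gamma\supseteq G_H$ be a subgroup and put $p=\log_2[\Gamma:G_H]-s(B)$. For $v\notin B$, let $A_v\subseteq H_v$ be a largest set with $\Gamma\subseteq G_{A_v}$. Applying (3) to $\bigcup A_v$ gives

$$\sum_{v\notin B}|H_v\setminus A_v|\ge gp.$$

Each edge at $v$ has at most $|A_v|$ partners with which it forms a pair satisfying $\Gamma\subseteq G_\pi$. So the pairs with $\Gamma\not\subseteq G_\pi$ have total weight at least $gp$.

Start from $\Gamma=G$. While $p>4t$, choose a pair with $\Gamma\not\subseteq G_\pi$, with probability proportional to its weight, and replace $\Gamma$ by $\Gamma\cap G_\pi$. Each step lowers $p$ by at least one, and it retains $z$ with probability at least $1-2t/p\ge e^{-4t/p}$. Initially $p\le d$, so $z$ survives to the end with probability at least

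$$\exp\Big(-4t\sum_{i=4}^d1/i\Big)\ge d^{-4t}.$$

At most $2^{s(B)+4t}$ cosets survive, and the bound follows. ∎

#### Step 3: No cell imitates several observations

Let $x_a\in G$ be the input part of $X_a$. The $x_a$ are independent and uniform.

**Lemma 11.** *Outside an event of negligible probability, every $y\in G$ satisfies*

$$\min_a\sum_v\operatorname{br}_v(y-x_a)\le2\lambda^{15}\sum_v\min_a\operatorname{br}_v(y-x_a).$$

*Proof.* We show that a violation produces a short description of an unlikely event.

A *certificate* consists of a list of $n\ge1$ pairs (label, block), with labels in $\{1,\dots,N\}$, and a *reference*. The reference is either a label $a_0$ not used in the list or the symbol $*$. Let $U(b)$ be the union of the leaves of the blocks listed with label $b$, and put

$$w_b=\sum_{u\in U(b)}\log_2r_u,\qquad w=\sum_bw_b.$$

Let $W_b$ be the set of outputs $v$ for which all but at most $\gamma D/30$ members of $H_v$ are contained in $U(b)$. Put $B=\bigcup_bW_b$ if the reference is a label, and $B=O$ if it is $*$. The certificate is *admissible* if

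$$w\ge n\lambda^3\quad\text{and}\quad w\ge(1+\gamma/4)s(B).$$

It is *realized* if some $y\in G$ satisfies the following two conditions.

(i) For each listed pair with label $b$, $y-x_b$ is constant on the leaves of the block, and is zero there if they are nonbinary.

(ii) If the reference is $a_0$, then $\sum_{v\notin B}\operatorname{br}_v(y-x_{a_0})\le gw/\lambda^3$.

Both conditions depend only on the coset of $y$. Given $x_{a_0}$, at most $2^{s(B)}d^{5w/\lambda^3}$ cosets satisfy (ii), by Lemma 10. For the reference $*$ the same bound holds, since there are $2^{s(O)}$ cosets in all. Each coset satisfies (i) with probability at most $2^{n-w}$. An admissible certificate is therefore realized with probability at most

$$2^{-\gamma w/5+w/\lambda^3}e^{5w/\lambda^2}\le e^{-cn\lambda^2}.$$

There are at most $d^{5n}$ certificates of length $n$. So the probability that any admissible certificate is realized is negligible.

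Now suppose that $y$ violates the inequality in the lemma. For each $v$, choose a label $a(v)$ minimizing $\operatorname{br}_v(y-x_a)$, and a corresponding set of $E_v$ broken edges. Let $E=\sum E_v$. Let $a_0$ be the label whose outputs carry the most edges, and let $m$ be the number of edges at all other outputs. Since $\sum_v\operatorname{br}_v(y-x_{a_0})\le E+m$, we have $m>\lambda^{15}E$. Thus

$$m>0,\qquad(\ell^2+1)E\le2m/\lambda^5.\tag{7}$$

Build a list greedily. As long as some output $v$ has a block with no broken edge and with at least $\lambda^3$ leaves outside the current $U(a(v))$, add that block with label $a(v)$. Then (i) holds, and each pair adds at least $\lambda^3$ to $w$.

When the process stops, at most $k(\ell E_v+2D\lambda^3/\ell)$ members of $H_v$ are not contained in $U(a(v))$. Call $v$ *lost* if $v\notin W_{a(v)}$. A lost output satisfies $k\ell E_v>\gamma D/60$, and hence $D\le\ell^2E_v$. The lost outputs therefore carry at most $\ell^2E$ edges.

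Suppose that $W\subseteq W_b$ and $|H_W|\le\frac34|H|$. At least $(1-\gamma/5)|H_W|$ edges of $H_W$ have all their inputs in $U(b)$, and these edges have rank at most $w_b$. By (4),

$$w_b\ge s(W)+\gamma|H_W|/(2g).\tag{8}$$

Let $B'=\bigcup_{b\ne a_0}W_b$. There are two cases.

*Case 1: $|H_{B'}|\le\frac34|H|$.* Delete the pairs with label $a_0$ and take $a_0$ as the reference, so that $B=B'$. Every output outside $B$ is lost or has label $a_0$. By (7), $|H_B|\ge m/2$ and

$$\sum_{v\notin B}\operatorname{br}_v(y-x_{a_0})\le2m/\lambda^5.$$

Summing (8) over $b\ne a_0$ gives $w\ge(1+\gamma/2)s(B)$ and $gw\ge m/(16\lambda)$. The certificate is admissible, and (ii) holds.

*Case 2: $|H_{B'}|>\frac34|H|$.* Assign each output that is not lost to the label $a(v)$. If $a_0$ receives more than $\frac34|H|$ edges, reassign its outputs in $B'$ one at a time, each to a label $b\ne a_0$ with $v\in W_b$, until this is no longer so. That is possible because fewer than $|H|/4$ edges lie outside $H_{B'}$. After such a reassignment the other labels have at most $|H|/4+D$ edges in all. In either event no label has more than $\frac34|H|$ edges. Summing (8) and using (7),

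$$w\ge s(O)-\frac{\ell^2E}g+\frac{\gamma(|H|-\ell^2E)}{2g}\ge(1+\gamma/4)\,s(O).$$

With the reference $*$, the certificate is admissible and realized. ∎

#### Step 4: Near orthogonality

Split the levels of each output $v$ into groups of size two or three, and identify each group with the square or cube roots of unity. A cell $x$ then has a *phase* $\omega_v(x)$. It also has a *stratum* $\nu_v(x)$, consisting of the group of $x_v$ together with $x_{Q_v}$. Given the inputs and all the strata of the sample, the phases $\omega_{v,a}=\omega_v(X_a)$ are independent and centered. We write $a\in\nu$ when $X_a$ lies in the stratum $\nu$.

Represent the levels of each input $u$ by the vertices $\mathbf e_u(\cdot)$ of a regular simplex inscribed in the unit sphere of $\mathbb R^{r_u-1}$. Set

$$\phi_v(y)=|H_v|^{-1/2}\bigoplus_{T\in H_v}\bigotimes_{u\in T}\mathbf e_u(y_u).$$

These are unit vectors of dimension at most $d$, and $\langle\phi_v(y),\phi_v(x)\rangle=R_v(y-x)$. For uniform $x$, the matrix $\mathbb E\phi_v(x)\phi_v(x)^\top$ has norm at most $\sigma_v^2=6/(D\min_{T\in H_v}d_T)$.

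**Lemma 12.** *Outside an event of negligible probability, for every output $v$ and every union $A$ of at most two of its strata, the Gram matrix of $\{\phi_v(x_a):a\in A\}$ is within $\beta$ of the identity in operator norm.*

*Proof.* We use the decoupling argument of Vershynin (2012), Section 5.5. All the assertions below hold outside events of negligible probability.

A stratum has probability at most $3/(r_vI_{Q_v})$. By (T1), it contains at most $6eN/(r_vI_{Q_v})+\lambda^2$ observations. Lemma 9(a) then gives $|A|\sigma_v^2\le2/L$. Condition on the strata, which are independent of the inputs. Write $\phi_a=\phi_v(x_a)$, and let $\Phi_A$ be the matrix with columns $\phi_a$, $a\in A$.

By (T3) with $p=\lambda^2$, we have $|\langle\phi_a,\phi_b\rangle|\le e\lambda^k\sqrt{6/D}\le1/L$ for $a\ne b$. By (T1), $\|\Phi_A\|^2\le\lambda^2$. Applying (T1) conditionally on $\phi_b$, to the terms truncated at $L^{-2}$, gives

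$$\sum_{a\in A\setminus\{b\}}\langle\phi_a,\phi_b\rangle^2\le12/L .$$

Fix a partition $A=A_1\cup A_2$, and condition on $\Phi_{A_1}$. The vectors $\Phi_{A_1}^\top\phi_b$, $b\in A_2$, are independent, and their second moment matrices have a sum of norm at most $2\lambda^2/L$. Truncate them at squared norm $12/L$ and apply (T1) once more. This gives $\|\Phi_{A_1}^\top\Phi_{A_2}\|^2\le12\lambda^2/L$.

By Markov's inequality, this bound holds for all but a fraction $d^{-2}$ of the partitions. For the others the norm is at most $N\le d$. The off-diagonal part of the Gram matrix is four times the average over all partitions of the blocks $\Phi_{A_1}^\top\Phi_{A_2}$, padded with zeros. Its norm is thus at most $16\lambda/\sqrt L+4/d\le\beta$. There are at most $d^3$ nonempty choices of $(v,A)$. ∎

From now on we condition on inputs and strata for which Lemmas 11 and 12 hold. Only the phases remain random. The Gram matrix of any $i$ strata has norm at most $1+i\beta$. Hence, for every vector $\psi$ and every set $\mathcal N$ of strata,

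$$\sum_{\nu\in\mathcal N}\sum_{a\in\nu}\langle\psi,\phi_a\rangle^2\le(1+|\mathcal N|\beta)\|\psi\|^2.\tag{9}$$

In particular, the $i$th largest of the inner sums is at most $(1/i+\beta)\|\psi\|^2$. Moreover, for every $b$ and $\nu$,

$$\sum_{a\in\nu,\ a\ne b}\langle\phi_b,\phi_a\rangle^2\le\beta^2.\tag{10}$$

#### Step 5: The contribution of one output

Fix $v$. For $\alpha\in\mathbb R^N$ define

$$Z_\nu(y)=\sum_{a\in\nu}\alpha_a\,\omega_{v,a}\,R_v(y-x_a),$$

$$F_v(x)=\operatorname{Re}\big\{\overline{\omega_v(x)}\,Z_{\nu_v(x)}(x_U)\big\},\qquad F_v^*(y)=\max_\nu\max_{\omega^6=1}\operatorname{Re}\{\bar\omega Z_\nu(y)\}.$$

By Lemma 9(a), $F_v\in\mathcal M$. Clearly $F_v(x)\le F_v^*(x_U)$. Also $F_v^*(y)$ is a seminorm of $\phi_v(y)$, so it is constant on the cosets of $G_H$. Write $Z_\nu^{(a)}$ for $Z_\nu$ with the term $a$ omitted.

We use the following observation, which holds because distinct sixth roots of unity have real inner product at most $1/2$.

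$(\ast)$ *If $t=\alpha_aR_v(y-x_a)$ satisfies $|t|\ge1/2$, and $\max_\nu|Z_\nu^{(a)}(y)|\le1/10$, then the maximum defining $F_v^*(y)$ is attained at the stratum of $X_a$ with $\omega=\operatorname{sign}(t)\,\omega_{v,a}$.*

**Lemma 13.** *Let $\alpha$ be fixed, with $\max_a|\alpha_a-1|\le2\lambda\beta$.*

(i) *Outside an event of negligible probability, $|Z_\nu^{(a)}(x_a)|\le\lambda\beta$ for all $a$ and $\nu$. In that case $|F_v(X_a)-\alpha_a|\le\lambda\beta$ and $F_v^*(x_a)=F_v(X_a)$ for all $a$.*

(ii) *Fix $y$ and $a$. Put $\epsilon=\epsilon_v(y-x_a)$, $h=\min_b\epsilon_v(y-x_b)$ and $Y=F_v^*(y)-F_v^*(x_a)$. Then, for $\theta\ge0$,*

$$\log\mathbb Ee^{\theta Y}\le\theta\,(-ch+C\lambda\beta\epsilon+d^{-2})+C\theta^2\lambda\epsilon .$$

*Proof.* Part (i) follows from (10), (T2) and $(\ast)$.

For (ii), write $\phi_v(y)=\pm\phi_a+\psi$ with $\|\psi\|^2=2\epsilon$. Then

$$|Y|\le\max_\nu\Big|\sum_{b\in\nu}\alpha_b\,\omega_{v,b}\langle\psi,\phi_b\rangle\Big|.$$

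There are at most $d$ nonempty strata. By (9) and (T2), $Y$ has sub-Gaussian norm at most $C\sqrt{\lambda\epsilon}$. It remains to bound $\mathbb EY$. We have $\mathbb EF_v^*(x_a)\ge\mathbb EF_v(X_a)=\alpha_a$. We claim that, for a small absolute constant $\epsilon_0$,

$$\mathbb EF_v^*(y)\le\alpha_b-\epsilon_v(y-x_b)/2+d^{-2}\qquad\text{if }\epsilon_v(y-x_b)\le\epsilon_0,\tag{11}$$

$$\mathbb EF_v^*(y)\le1-c\qquad\text{if }h>\epsilon_0.\tag{12}$$

These bounds suffice. If $\epsilon\le\epsilon_0$, use (11) with $b=a$. If $\epsilon>\epsilon_0$, they give $\mathbb EY\le-ch+4\lambda\beta+d^{-2}$, and $4\lambda\beta\le C\lambda\beta\epsilon$.

To prove (11), put $\epsilon'=\epsilon_v(y-x_b)$ and $\zeta=\max_\nu|Z^{(b)}_\nu(y)|$. Let $\nu_b$ be the stratum of $X_b$. By $(\ast)$,

$$F_v^*(y)\le\alpha_b(1-\epsilon')\pm\operatorname{Re}\{\overline{\omega_{v,b}}\,Z_{\nu_b}^{(b)}(y)\}+2\zeta1\{\zeta>1/10\},$$

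where the sign is that of $R_v(y-x_b)$. The middle term has mean zero. By (9) and (10), the nonempty strata can be numbered so that the squared coefficients of the $i$th sum $Z_\nu^{(b)}(y)$ add up to at most $C(\epsilon'/i+\beta)$. By (T2), the last term has mean at most

$$C\sum_{i\ge1}e^{-ci/\epsilon'}+Cde^{-c/\beta}\le\epsilon'/4+d^{-2},$$

provided $\epsilon_0$ is small. This proves (11).

To prove (12), put $t_b=\alpha_bR_v(y-x_b)$. Let $Z$ be the vector of the sums $Z_\nu(y)$ over the $\lceil\lambda^2\rceil$ strata with the largest values of $\sum_{b\in\nu}t_b^2$, or over all strata if there are fewer. By (9) and (T2), the other strata satisfy $\mathbb E\max|Z_\nu(y)|\le C\lambda^{-1/2}$. The coefficients occurring in $Z$ satisfy

$$\sum t_b^2\le1+o(1),\qquad\max|t_b|\le1-\epsilon_0+o(1).$$

Suppose that (12) fails for every $c>0$. Then $\liminf\mathbb E\|Z\|_\infty\ge1$ along a sequence of instances with $d\to\infty$. Since $\|Z\|_\infty\le\|Z\|_2$ and $\mathbb E\|Z\|_2^2\le1+o(1)$, both norms tend to $1$ in probability. By (T2) and Minkowski's inequality, $\mathbb E\|Z\|_2^8$ is bounded. Hence $\mathbb E\|Z\|_4^4\to1$ and $\operatorname{Var}\|Z\|_2^2\to0$.

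Within a stratum, summing over ordered pairs,

$$\mathbb E|Z_\nu|^4=\sum t_b^4+\chi\sum_{b\ne b'}t_b^2t_{b'}^2,\qquad\operatorname{Var}|Z_\nu|^2=(\chi-1)\sum_{b\ne b'}t_b^2t_{b'}^2,$$

where $\chi=3$ for square roots of unity and $\chi=2$ for cube roots. The strata are independent, so

$$\mathbb E\|Z\|_4^4\le\sum t_b^4+2\operatorname{Var}\|Z\|_2^2\le(1-\epsilon_0)^2+o(1).$$

This is a contradiction. ∎

#### Step 6: Construction of the face

Number the outputs $1,\dots,M$, and recall that $M\ge L/6$. Put

$$\pi_v=\min\{1,2^{M-v-\lceil20\lambda\rceil}\},\qquad\Pi=\sum_v\pi_v.$$

Thus all but the last $\lceil20\lambda\rceil$ weights equal one, and $\pi_M\le d^{-13}$.

Reveal the phases one output at a time. Define $F_v$ using the coefficients

$$\alpha_a^{(v)}=1-\frac{\operatorname{err}_{v-1}(a)}{\pi_v},\qquad\text{where }\operatorname{err}_v(a)=\sum_{v'\le v}\pi_{v'}\{F_{v'}(X_a)-1\}.$$

Then $\operatorname{err}_v(a)=\pi_v\{F_v(X_a)-\alpha_a^{(v)}\}$. If the conclusion of Lemma 13(i) holds at $v$, then $|\operatorname{err}_v(a)|\le\pi_v\lambda\beta$, and so $\alpha^{(v+1)}$ satisfies the hypothesis of that lemma. If the conclusion ever fails, which has negligible probability, use the coefficients $\alpha_a=1$ thereafter. In all cases $\alpha^{(v)}$ depends only on earlier phases.

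Put $F=\sum\pi_vF_v$ and $F^*=\sum\pi_vF_v^*$. Outside an event of negligible probability,

$$F^*(x_a)=F(X_a),\qquad|F(X_a)-\Pi|\le d^{-13}\qquad\text{for all }a.\tag{13}$$

Let $\mathcal G=\bigcup_a(x_a+G_H)$, and take $y\notin\mathcal G$. Choose $a=a(y)$ minimizing $u=\sum_v\epsilon_v(y-x_a)$. By (6), $u\ge L/12$. By Lemma 11 and (5),

$$\sum_v\min_b\epsilon_v(y-x_b)\ge u/(48\lambda^{15}).$$

The weights $\pi_v$ reduce this sum by at most $\lceil20\lambda\rceil$. Apply Lemma 13(ii) conditionally at each output, with $\theta\pi_v$ in place of $\theta$ and $\theta=\lambda^{-18}$. We obtain

$$\log\mathbb E\exp\big(\theta\{F^*(y)-F^*(x_a)\}\big)\le-\theta u\lambda^{-16}+C\theta^2\lambda u\le-u\lambda^{-34}/2 .$$

So $F^*(y)\ge F^*(x_a)-1$ with probability at most $2\exp(-u\lambda^{-34}/2)$.

By (5) and Lemma 10 with $B=\varnothing$, for any $u_0\ge L/12$ at most $Nd^{60u_0/L}$ cosets have $u\le u_0$. Since $d^{60u_0/L}=\exp(60u_0\lambda^{-99})$, we may sum over dyadic ranges of $u$. Outside an event of negligible probability,

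$$F^*(y)\le F^*(x_{a(y)})-1\qquad\text{for all }y\notin\mathcal G.\tag{14}$$

It remains to make the heights in (13) exactly equal. The linear map from $\alpha^{(1)}$ to $(F_1(X_a))_a$ has a matrix that is block diagonal by strata, with entries $\operatorname{Re}(\overline{\omega_{1,a}}\,\omega_{1,b})\langle\phi_a,\phi_b\rangle$. By Lemma 12, this matrix is within $\beta$ of the identity. We can therefore change $\alpha^{(1)}$ by a vector of $\ell_1$ norm at most $2d^{-12}$, leaving $F_2,\dots,F_M$ unchanged, so that $F(X_a)=\Pi$ for all $a$.

This changes each $Z_\nu(y)$ at the first output by at most $2d^{-12}$. By $(\ast)$, we still have $F^*(x_a)=F(X_a)$. Hence $F^*=\Pi$ on $\mathcal G$, and (14) gives $F^*\le\Pi-1/2$ off $\mathcal G$.

Since $F(x)\le F^*(x_U)$, the function $f=\Pi-F\in\mathcal M$ is nonnegative. It vanishes on the sample and is positive whenever $x_U\notin\mathcal G$. Therefore

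$$|\mathcal F_N|/I\le N2^{-\operatorname{rk}(H)}\le d\,2^{1-\ell/12}\le1/\lambda.\qquad∎$$

### B.3. Proof of Theorem 5

Constants now depend on $K$, $\delta$ and $I_{V''}$. Regard each $f\in\mathcal M$ as a function on $\mathcal I_{V'}$ with values in $\mathbb R^{\mathcal I_{V''}}$. For $T\subseteq V'$, $i\in\mathcal I_T$ and $y\in\mathcal I_{V'}$, let $[i,y]$ be $y$ with its coordinates in $T$ replaced by $i$. Define

$$\partial_Tf(i,y)=\sum_{T'\subseteq T}(-1)^{|T\setminus T'|}f([i_{T'},y]).$$

This operation annihilates every function of $x_S$ with $T\not\subseteq S$. By Möbius inversion,

$$f(x)=\sum_{T\in\Delta'}\partial_Tf(x_T,y)\qquad\text{for all }x,y\in\mathcal I_{V'}.\tag{15}$$

Moreover, for $S\in\mathcal S$, the vector $\partial_Sf(i,y)$ lies in $\mathcal M_S$ and depends on $y$ only through $y_S$.

Let $\mathcal Z_N\subseteq\mathcal I_{V'}$ be the set of common zeros of all $f\in\mathcal M$, of any sign, that vanish at $X_1,\dots,X_N$. It increases with $N$. Say that $(T,i)$ is *$\varepsilon$-good* if $[i,y]\notin\mathcal Z_N$ with probability at most $\varepsilon$, for uniform $y$. Put $\varepsilon=4^{-K-2}$ and $N_0=\lceil CJ(1+r^{-1}\log J)\rceil$.

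**Lemma 14.** *With probability at least $1-1/J$, every $(T,i)$ with $T\in\Delta'\setminus\mathcal S$ is $\varepsilon$-good at time $N_0$.*

*Proof.* Divide the observations into $K$ rounds of length $\lfloor N_0/K\rfloor$, numbered $m=0,\dots,K-1$. Put $\varepsilon_m=\varepsilon2^{-(K+1)(K-m)}$. We show by induction that the pairs with $|T|=m$ are $\varepsilon_m$-good after round $m$.

Fix such a pair. By the induction hypothesis and averaging, at the start of the round we can fix $y_T$ and a set $\Omega$ of values of $y_{V'\setminus T}$, of relative size at least $1-\varepsilon_m/2$, on which $[i_{T'},y]\in\mathcal Z$ for all $T'\subsetneq T$. On $\Omega$, every $f$ vanishing on the current sample satisfies $f([i,y])=\partial_Tf(i,y)$. As a function of $y_{V'\setminus T}$ and $x_{V''}$, the right side lies in the span of the functions of the variables in $S\setminus T$, for $T\subseteq S\in\Delta$. So these restrictions form a space of dimension at most $2^KJ/I_T$.

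Suppose that more than a fraction $\varepsilon_m/2$ of all values of $y_{V'\setminus T}$ lie in $\Omega$ and have $[i,y]\notin\mathcal Z$. By (A), every cell has probability at least $\delta^K/I$. The next observation therefore lowers the dimension of this space with probability at least $c/I_T$.

If the constant in $N_0$ is large, the Chernoff bound shows that this situation persists throughout the round with probability at most $\exp(-cN_0/I_T)$. Once it ends, $(T,i)$ is $\varepsilon_m$-good. Since $T$ is not maximal in $\Delta'$, we have $I_T\le J/r$. There are at most $2^KJ$ pairs, and a union bound finishes the proof. ∎

Assume that the event in Lemma 14 occurs. Let $N\ge N_0$, and let $f\in\mathcal M$ vanish on the first $N$ observations. Fix $S\in\mathcal S$ and $i\in\mathcal I_S$. Call $y$ *generic* if $[i_T,y]\in\mathcal Z_N$ for all $T\subsetneq S$. A uniform $y$ is generic with probability at least $1-2^K\varepsilon$, and then $f([i,y])=\partial_Sf(i,y)$.

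Let $y,y'$ be independent and uniform, and let $y''=[y_S,y']$. If $y$ and $y''$ are generic, then

$$f([i,y])=\partial_Sf(i,y)=\partial_Sf(i,y'')=f([i,y''])=f([i,y']).$$

Hence $f([i,y])$ takes a single value $f_S(i)$ for all but a fraction $2^{K+1}\varepsilon$ of the $y$. This value is taken at some generic $y$, so $f_S(i)\in\mathcal M_S$.

Given $x$, a union bound shows that some $y$ satisfies $[x_T,y]\in\mathcal Z_N$ for all $T\in\Delta'\setminus\mathcal S$ and $f([x_S,y])=f_S(x_S)$ for all $S\in\mathcal S$. For this $y$, (15) becomes

$$f(x)=\sum_{S\in\mathcal S}f_S(x_S).\tag{16}$$

Now suppose that $f\ge0$. Each $f_S(i)$ is a value of $f$, so it is nonnegative. Every term of (16) must therefore vanish at every observation. Thus $f_S(i)$ is a nonnegative element of $\mathcal M_S$ that vanishes on the local table at $(S,i)$. It follows that $f$ vanishes on $\mathcal F_N^{\rm loc}$, and so $\mathcal F_N^{\rm loc}\subseteq\mathcal F_N$. ∎

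### B.4. Proofs of Corollaries 6 and 8

*Proof of Corollary 6.* Let $J'=\max_{S\in\mathcal S}I_S$, so that $J'\asymp J\to\infty$. At least $J'/2$ entries of the corresponding margin have probability at most $2/J'$. After $\frac14J'\log J'$ observations, the expected number of these entries that are still empty tends to infinity. The events of being empty are pairwise negatively correlated. By Chebyshev's inequality, $\tau^{\rm loc}>\frac14J'\log J'$ with probability tending to one.

Since $N_0=o(J\log J)$, Theorem 5 applies at $N=\tau^{\rm loc}$ and gives $\tau\le\tau^{\rm loc}$. The reverse inequality always holds.

If $V'=V$ and $P$ is uniform, the same argument shows, for fixed $\eta>0$, that the largest margin still has a zero at time $(1-\eta)J\log J$. A union bound shows that no margin has a zero at time $(1+\eta)J\log J$. ∎

*Proof of Corollary 8.* Fix $S\in\mathcal S$ and $i\in\mathcal I_S$, and let $S'\in\mathcal S$ differ from $S$. If $[i,y]$ lies in a zero entry of the $S'$-margin, then so does $[i_{S\cap S'},y]$, which is therefore outside $\mathcal Z_N$. The face $S\cap S'$ is not maximal. By Lemma 14, all but a fraction $2^K\varepsilon$ of the cells with $x_S=i$ avoid the zero entries of all the other maximal margins.

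This has two consequences. First, the $z_N$ indicators of the zero entries are linearly independent, since each is supported on some cell where the others vanish. Second, if the entry $(S,i)$ is positive, then most cells with $x_S=i$ lie in $\mathcal F_N$. Any $f\in\mathcal M$ that vanishes on $\mathcal F_N$ then has $f_S(i)=0$.

By (16), the $z_N$ indicators form a basis of the kernel of the restriction of $\mathcal M$ to $\mathcal F_N$. ∎

## References

Bishop, Y. M. M., Fienberg, S. E. and Holland, P. W. (1975). *Discrete Multivariate Analysis: Theory and Practice.* MIT Press.

Blekherman, G. and Sinn, R. (2019). Maximum likelihood threshold and generic completion rank of graphs. *Discrete Comput. Geom.* **61** 303–324.

Bogdan, K., Bosy, M. and Skalski, T. (2022). Maximum likelihood estimation for discrete exponential families and random graphs. *ALEA* **19**. arXiv:1911.13143.

Bonami, A. (1970). Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier* **20** 335–402.

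Candès, E. J. and Sur, P. (2020). The phase transition for the existence of the maximum likelihood estimate in high-dimensional logistic regression. *Ann. Statist.* **48** 27–42.

Eriksson, N., Fienberg, S. E., Rinaldo, A. and Sullivant, S. (2006). Polyhedral conditions for the nonexistence of the MLE for hierarchical log-linear models. *J. Symbolic Comput.* **41** 222–233.

Fienberg, S. E. and Rinaldo, A. (2012). Maximum likelihood estimation in log-linear models. *Ann. Statist.* **40** 996–1023.

Gross, D. (2011). Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inform. Theory* **57** 1548–1566.

Gross, E. and Sullivant, S. (2018). The maximum likelihood threshold of a graph. *Bernoulli* **24** 386–407.

Haberman, S. J. (1974). *The Analysis of Frequency Data.* Univ. Chicago Press.

Hoffman, C., Kahle, M. and Paquette, E. (2017). The threshold for integer homology in random $d$-complexes. *Discrete Comput. Geom.* **57** 810–823.

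Hopfield, J. J. (1982). Neural networks and physical systems with emergent collective computational abilities. *Proc. Natl. Acad. Sci. USA* **79** 2554–2558.

Johnson, J. and Sullivant, S. (2023). The codegree, weak maximum likelihood threshold, and the Gorenstein property of hierarchical models. arXiv:2310.11560.

Kahle, T. (2010). Neighborliness of marginal polytopes. *Beitr. Algebra Geom.* **51** 45–56.

Karger, D. R. (1993). Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm. In *Proc. 4th ACM–SIAM Symposium on Discrete Algorithms* 21–30.

Khanna, S., Putterman, A. and Sudan, M. (2024). Code sparsification and its applications. In *Proc. ACM–SIAM Symposium on Discrete Algorithms*. arXiv:2311.00788.

Komlós, J. and Szemerédi, E. (1996). Topological cliques in graphs II. *Combin. Probab. Comput.* **5** 79–90.

Linial, N. and Meshulam, R. (2006). Homological connectivity of random 2-complexes. *Combinatorica* **26** 475–487.

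Löwe, M. and Vermet, F. (2015). Capacity of an associative memory model on random graph architectures. *Bernoulli* **21** 1884–1910.

Łuczak, T. and Peled, Y. (2018). Integral homology of random simplicial complexes. *Discrete Comput. Geom.* **59** 131–142.

McDiarmid, C. (1980). Clutter percolation and random graphs. *Math. Programming Stud.* **13** 17–25.

Newman, C. M. (1988). Memory capacity in neural network models: Rigorous lower bounds. *Neural Networks* **1** 223–238.

Rinaldo, A., Petrović, S. and Fienberg, S. E. (2013). Maximum likelihood estimation in the β-model. *Ann. Statist.* **41** 1085–1110.

Skalski, T. and Stroiński, T. (2025). Level sets and maximum likelihood estimation for the Ising model. arXiv:2511.20925.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing: Theory and Applications* 210–268. Cambridge Univ. Press.

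Vojnović, M. and Wang, Y. (2026). On maximum likelihood estimation in the β-model for random hypergraphs. arXiv:2610.34443.

Wang, N., Rauh, J. and Massam, H. (2019). Approximating faces of marginal polytopes in discrete hierarchical models. *Ann. Statist.* **47** 1203–1233.
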